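\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[thm]{}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\wt}{\widetilde}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Fixed Point Algebras and Highest Weights]
{Fixed Point Algebras of Product Type Actions and Highest Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a unitary representation of a compact connected Lie group $G$, and let $A(G,V)$ be the $C^*$-algebra of $G$-invariant elements in the infinite tensor power of $\End(V)$. We solve the isomorphism problem for these algebras when $V$ is irreducible: the stable isomorphism class of $A(G,V)$ determines the Lie algebra which acts and the highest weight of $V$. For arbitrary $V$, it determines the Lie algebra up to exchanging factors of types $B_n$ and $C_n$, and this ambiguity occurs.
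\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a compact connected Lie group, and let $V$ be a finite-dimensional unitary representation of $G$. Conjugation in every factor defines a \emph{product type action} of $G$ on the $C^*$-algebra $\End(V)\otimes\End(V)\otimes\cdots$. Its fixed point algebra $A(G,V)$ is the algebra of symmetric observables of a spin chain with spin space $V$.

These algebras have been studied since the early 1980s. Handelman and Rossmann \cite{HR} classified the \emph{actions} of a given group by an ordered module over its representation ring. The group $K_0(A(G,V))$ and the traces of $A(G,V)$ were investigated by Wassermann \cite{Wa}, Price \cite{Pr} and Handelman \cite{Ha1,Ha3}. In particular, the extreme traces are parametrized by the dominant part of the weight polytope of $V$; see \cite{LT} for an explicit form. Aaserud and Evans \cite{AE} give presentations of $K_0$ in small rank. More recently, such algebras have been compared under isomorphisms which respect the locality of the chain, mainly for finite and fusion symmetries \cite{Jo,BJ}.

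The \emph{isomorphism problem} asks which pairs $(G,V)$ give the same abstract $C^*$-algebra. Elliott's theorem translates it into a question about ordered groups, but does not answer it. McMullen \cite{Mc} and Handelman \cite{Ha2} proved that $G$ is determined by its ordered representation ring. That does not answer it either, because $K_0(A(G,V))$ is a direct limit in which the basis of irreducible characters has been lost. As far as we know, the problem has not been settled for any class of pairs containing all simple groups.

We solve it for all irreducible $V$. The answer is that there are no coincidences: $A(G,V)$ determines $V$ and the Lie algebra acting on it. For arbitrary $V$ we find exactly how much of the Lie algebra is determined. We do not classify the algebras attached to reducible representations.

The proof reconstructs the Dynkin diagram from the positive cone of $K_0$. The faithful extreme traces form a Weyl chamber, and the cusps along its faces give the Coxeter graph. Rank one quotients give the coordinates of the highest weight. The arrows are found from the zeros of the character along the edges of the chamber, and from orders of vanishing at infinity.

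\section{Main results}

\begin{Emp}
(a) A \emph{pair} $(G,V)$ consists of a compact connected Lie group $G$, with Lie algebra $\fg$, and a nonzero finite-dimensional unitary representation $V$. We set
\[
A(G,V):=\varinjlim_n \End_G(V^{\otimes n}),
\]
the $C^*$-algebraic limit along the maps $x\mapsto x\otimes 1$.

(b) This algebra depends only on the image of $G$ in $\mathrm{PU}(V)$. So nothing is lost by assuming that the pair is \emph{effective}, meaning that $G\to\mathrm{PU}(V)$ has finite kernel.

(c) Two $C^*$-algebras are \emph{stably isomorphic} if they become isomorphic after tensoring with the compact operators. In this case their $K_0$-groups are isomorphic as ordered groups.
\end{Emp}

Our main theorem is the following classification.

\begin{thm}
\label{main}
Let $(G,V)$ and $(G',V')$ be effective pairs with $V$ and $V'$ irreducible. The following conditions are equivalent:

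(a) $A(G,V)$ and $A(G',V')$ are isomorphic;

(b) $A(G,V)$ and $A(G',V')$ are stably isomorphic;

(c) there is an isomorphism $\fg\to\fg'$ under which $V'$ pulls back to a representation equivalent to $V$.
\end{thm}

\begin{Emp}
{\bf Remarks.}

(a) Condition (c) gives a unitary $V\to V'$ which conjugates the image of $G$ onto that of $G'$. Thus the abstract fixed point algebra determines the product type action, up to conjugacy and reparametrization of the group.

(b) Irreducibility is needed, since $A(G,V)\cong A(G,V^{\otimes 2})$.

(c) Connectedness is needed as well. Let $H_n$ be the finite Heisenberg group acting irreducibly on $\C^n$. For $k\equiv 1\pmod n$ the representation $(\C^n)^{\otimes k}$ is isotypic, so the fixed point algebra is the UHF algebra of type $n^\infty$. Hence $H_2$ and $H_4$ give the same algebra.

(d) The rooted McKay graph of $V$, which records only tensor multiplication by $V$, determines the Bratteli diagram of $A(G,V)$. So for irreducible $V$ this one graph determines $(\fg,V)$.
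\end{Emp}

For arbitrary representations we have the following sharp statement. By the \emph{Coxeter graph} we mean the Dynkin diagram without its arrows.

\begin{thm}
\label{weyl}
Let $(G,V)$ and $(G',V')$ be effective pairs whose fixed point algebras are stably isomorphic. Then $\fg$ and $\fg'$ have the same rank and isomorphic Coxeter graphs. In other words, they differ at most by exchanges of simple factors of types $B_n$ and $C_n$.

Conversely, any two compact Lie algebras with the same rank and isomorphic Coxeter graphs come from effective pairs with isomorphic fixed point algebras.
\end{thm}

\section{The ordered ring and its states}

This section describes $K_0(A(G,V))$ as a ring of functions. The description, the multiplicativity of extreme states and Lemma~\ref{states}\,(a) are known; see \cite{Wa,HR,Pr,Ha3,LT}. We include short proofs of the forms that we use.

\begin{Emp}
\label{ring}
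(a) Fix a maximal torus $T\subset G$, and put $\fa:=i\operatorname{Lie}T$ and $r:=\dim\fa$. Let $W$ be the Weyl group, $(\al_i)_{i\in I}$ a system of simple roots, and $\cC\subset\fa$ the closed chamber where all $\al_i\geq0$. Fix a $W$-invariant Euclidean norm on $\fa$.

(b) Let $\chi$ be the character of $V$, and let $\chi_\nu$ be the irreducible character with highest weight $\nu$. We regard characters as positive functions on $\fa$, by evaluating them at $\exp\xi$. For each highest weight $\nu$ of $V^{\otimes n}$, set
\[
a_{\nu,n}:=\chi_\nu/\chi^n .
\]
Let $S^+$ be the set of finite sums of these functions, and let $S=S(G,V):=S^+-S^+$. Then $S$ is a ring, $S^+$ is closed under products, and $1-a_{\nu,n}\in S^+$.

(c) The group $K_0(\End_G(V^{\otimes n}))$ has a basis indexed by the highest weights of $V^{\otimes n}$, and the connecting maps are multiplication by $\chi$. Therefore $K_0(A(G,V))$ is the group $S$, with positive cone $S^+$ and order unit $1$.

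(d) A \emph{state} is an additive map $s:S\to\R$ with $s(S^+)\geq0$ and $s(1)=1$. It is \emph{faithful} if it is positive on $S^+\smallsetminus\{0\}$. For $\xi\in\fa$, the evaluation $s_\xi$ is a faithful multiplicative state.

Objects attached to a second pair $(G',V')$ are marked with a prime.
\end{Emp}

\begin{lemma}
\label{mult}
Let $\phi:S\to S'$ be an isomorphism of ordered groups. Then $u:=\phi(1)$ is invertible, and $\Phi:=u^{-1}\phi$ is an isomorphism of ordered rings.
\end{lemma}

\begin{proof}
First, every extreme state $s$ is multiplicative (the ring theorem of Kerov--Vershik and others). Indeed, for $a=a_{\nu,n}$ the functionals $b\mapsto s(ab)$ and $b\mapsto s((1-a)b)$ are positive and add up to $s$. So the first is a multiple of $s$, which gives $s(ab)=s(a)s(b)$. Moreover, the states $s_\xi$ separate the elements of $S$, hence so do the extreme states, by the Krein--Milman theorem.

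Now $u$ is an order unit of $S'$. If $s'$ is an extreme state of $S'$, then $s'\circ\phi/s'(u)$ is an extreme state of $S$. Both are multiplicative, so $s'(u\,\phi(ab))=s'(\phi(a)\phi(b))$. As this holds for all extreme $s'$, we get
\[
u\,\phi(ab)=\phi(a)\phi(b)\quad\text{for all }a,b\in S.
\]
Taking $a=b=\phi^{-1}(1)\in S^+$ shows that $u$ has an inverse in $S'^+$. Hence $\Phi$ is a ring isomorphism with $\Phi(S^+)=S'^+$.
\end{proof}

\begin{Emp}
\label{local}
Assume from now on that the pair is effective, and put $d:=\dim V$.

(a) Let $\hat G\subset\mathrm{U}(V)$ be the group generated by the image of $G$ and the scalars. Its Lie algebra is $\fg\oplus i\R$. Its representation ring $\hat R$ is graded by the action of the scalars, with $\chi$ in grade $1$. The part of grade $0$ is $\Z[X]^W$, where $X\subset\fa^*$ is the lattice generated by the differences of weights of $V$. This lattice has rank $r$ and contains the roots.

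(b) Put $\delta:=\det V/\chi^d\in S^+$. The representation $V$ of $\hat G$ is faithful, and $V^*\cong\Lambda^{d-1}V\otimes(\det V)^{-1}$. So every irreducible representation of $\hat G$ occurs in some $V^{\otimes n}\otimes(\det V)^{-k}$. Thus, for an irreducible character $\psi$ of $\hat G$ of grade $m$, we have
\begin{equation}
\label{clear}
\delta^k\,\psi/\chi^m\in S^+\quad\text{for some }k\geq0.
\end{equation}
In particular,
\begin{equation}
\label{field}
\Z[X]^W\subset S[1/\delta]\subset\operatorname{Frac}\Z[X]^W .
\end{equation}

(c) For $\xi\in\cC$, the stabilizer $W_\xi$ is a reflection group. Choose homogeneous algebraically independent generators $p=(p_1,\ldots,p_r)$ of $\R[\fa]^{W_\xi}$, and put $\Sigma_\xi:=p(\fa)\subset\R^r$. Near $\xi$, the chamber $\cC$ coincides with a closed chamber of $W_\xi$. So $\eta\mapsto p(\eta-\xi)$ identifies a neighborhood of $\xi$ in $\cC$ with a neighborhood of $0$ in $\Sigma_\xi$. Every $W_\xi$-invariant analytic germ at $\xi$, and in particular every element of $S$, is an analytic function of $p$.
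\end{Emp}

\begin{lemma}
\label{states}
(a) The map $\xi\mapsto s_\xi$ is a homeomorphism from $\cC$ onto the set of faithful multiplicative states, with the topology of pointwise convergence.

(b) For each $\xi\in\cC$ there are $r$ elements of $S\otimes\R$ which, as functions of $p$, form a system of analytic coordinates at $0\in\R^r$.
\end{lemma}

\begin{proof}
(a) A faithful multiplicative state $s$ extends to $S[1/\delta]$. Sending $\psi$ of grade $m$ to $s(\psi/\chi^m)$ defines a ring homomorphism $\hat R\to\R$. By (\ref{clear}) it is nonnegative on irreducible characters. Like any homomorphism $\hat R\to\C$, it is evaluation at a point $t$ of the complexified maximal torus of $\hat G$.

Let $t_1,\ldots,t_d$ be the eigenvalues of $t$ on $V$. All skew Schur polynomials are nonnegative at $(t_1,\ldots,t_d)$. Hence the Toeplitz matrix of the coefficients of $\prod_j(1+t_jx)$ has nonnegative minors. By the theorem of Aissen, Schoenberg and Whitney \cite{ASW}, a polynomial with this property has only real nonpositive zeros. So all $t_j$ are positive. The weights of $V$ generate the weight lattice of $\hat G$, so $t$ is a positive scalar times $\exp\xi$ for some $\xi\in\fa$. Thus $s=s_\xi$, and we may take $\xi\in\cC$.

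The ring $\Z[X]^W$ separates the $W$-orbits in $\fa$, so the map is injective by (\ref{field}). It is clearly continuous. If $s_{\xi_k}\to s_\xi$, then by (\ref{field}) each function $\sum_{w}e^{w\mu}$ with $\mu\in X$ is bounded on the sequence $(\xi_k)$. So this sequence is bounded, and its only limit point is $\xi$.

(b) The exponentials $e^\mu$ with $\mu\in X$ separate points and tangent vectors of $\fa$. So an element of $\R[X]$ can be given arbitrary finite jets on the finite set $W\xi$. Averaging over $W$, we obtain $f_j\in\R[X]^W$ which agrees with $p_j(\eta-\xi)$ at $\xi$ to an order exceeding the degrees of all the generators. Then $f_j=p_j+O(|p|^2)$ as a function of $p$. For large $k$, the elements $\delta^kf_j$ lie in $S\otimes\R$, and they still form a coordinate system.
\end{proof}

\section{Recovering the Coxeter graph}

The goal of this section is Theorem~\ref{weyl}. For $J\subset I$, let $F_J$ be the set of $\xi\in\cC$ at which exactly the simple roots $\al_j$ with $j\in J$ vanish. Let $m_{ij}$ be the order of the product of the simple reflections at $i$ and $j$.

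\begin{prop}
\label{coxeter}
Let $\Phi:S\to S'$ be an isomorphism of the ordered rings of two effective pairs. Then $r=r'$, and there is a homeomorphism $\theta:\cC\to\cC'$ such that
\[
\Phi(a)(\theta\xi)=a(\xi)\quad\text{for all }a\in S,\ \xi\in\cC.
\]
Moreover, there is a unique identification $I=I'$ for which $\theta(F_J)=F'_J$ for all $J$. It satisfies $m_{ij}=m'_{ij}$ for all $i,j$.
\end{prop}

\begin{proof}
By (\ref{field}), $r$ is the transcendence degree of $S$, so $r=r'$. The homeomorphism $\theta$ is given by Lemma~\ref{states}\,(a).

{\bf Step 1.} Near $\xi$, the map $\theta$ is the restriction of a germ of an analytic diffeomorphism of $(\R^r,0)$ which carries the germ of $\Sigma_\xi$ onto that of $\Sigma'_{\theta\xi}$.

Indeed, by Lemma~\ref{states}\,(b) the coordinates $p'$ are analytic functions of $r$ elements of $S'\otimes\R$. The compositions of these elements with $\theta$ lie in $S\otimes\R$, hence are analytic in $p$. So $\theta$ extends to an analytic germ, and so does $\theta^{-1}$. The two extensions are mutually inverse, because $\Sigma_\xi$ and $\Sigma'_{\theta\xi}$ have interior points arbitrarily close to $0$.

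{\bf Step 2.} Let $\xi\in F_J$. We claim that the velocities at $0$ of smooth curves $(-1,1)\to\Sigma_\xi$ passing through $0$ form a linear space of dimension $r-|J|$.

Write $\fa=\fa_0\oplus\fa_1$, where $\fa_0$ is the fixed space of $W_\xi$ and $\fa_1=\fa_0^\perp$. Choose $p$ to consist of $r-|J|$ linear coordinates on $\fa_0$ and of invariants of degree at least $2$ on $\fa_1$. The linear coordinates can move freely. The squared norm $q$ on $\fa_1$ is a linear combination of the $p_j$, and it is nonnegative on $\Sigma_\xi$. So $q=O(t^2)$ along any curve as above. Each nonlinear $p_j$ is $O(q)$ on $\Sigma_\xi$ near $0$, hence has velocity zero. This proves the claim.

By Step 1, $\theta$ therefore preserves the number of simple roots vanishing at a point. The sets $F_J$ with $|J|=k$ are the connected components of the locus where this number is $k$. So $\theta$ maps faces onto faces of the same codimension. The case $k=1$ identifies $I$ with $I'$. Since $F_J$ is the only face of codimension $|J|$ in the closure of all $F_{\{j\}}$ with $j\in J$, we get $\theta(F_J)=F'_J$.

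{\bf Step 3.} Let $\xi\in F_{\{i,j\}}$ and $m=m_{ij}$. Then $W_\xi$ is dihedral of order $2m$. In a suitable complex coordinate $w$ on $\fa_1$, its basic invariants are $u=|w|^2$ and $v=\operatorname{Re}w^m$. Hence
\[
\Sigma_\xi=\R^{r-2}\times\{(u,v):u\geq0,\ |v|\leq u^{m/2}\}.
\]
The part of this set within distance $\epsilon$ of $0$ has volume comparable to $\epsilon^{\,r-1+m/2}$ as $\epsilon\to0$. The exponent is unchanged by diffeomorphisms, so $m_{ij}=m'_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
The first assertion follows from Lemma~\ref{mult} and Proposition~\ref{coxeter}.

For the converse, note that
\[
A(G_1\times G_2,V_1\boxtimes V_2)\cong A(G_1,V_1)\otimes A(G_2,V_2).
\]
So it is enough to treat $B_n$ and $C_n$. Let $\Delta$ be the spin representation of $\mathrm{Spin}(2n+1)$, and let $\Lambda:=\Lambda^*\C^{2n}$, a representation of $\mathrm{Sp}(n)$. We claim that
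\[
A(\mathrm{Spin}(2n+1),\Delta)\cong A(\mathrm{Sp}(n),\Lambda).
\]
In the usual coordinates, $\chi_\Delta=\prod_j(x_j^{1/2}+x_j^{-1/2})$ and $\chi_\Lambda=\chi_\Delta^2$. Put $\varepsilon:=(\frac12,\ldots,\frac12)$. For a partition $\nu$ with at most $n$ parts, the Weyl formulas for $\chi^B_{\nu+\varepsilon}$ and $\chi^C_\nu$ have the same numerator. This gives the classical identity $\chi^B_{\nu+\varepsilon}=\chi_\Delta\,\chi^C_\nu$. Thus multiplication by $\chi_\Delta^2$ in the basis $(\chi^B_{\nu+\varepsilon})$ has the same matrix as multiplication by $\chi_\Lambda$ in the basis $(\chi^C_\nu)$. Consequently the commutants of $\Delta^{\otimes(2k+1)}$ and of $\Lambda^{\otimes k}$, for $k\geq0$, form two towers with the same Bratteli diagram. Their limits are therefore isomorphic.
\end{proof}

\section{Recovering the highest weight}

In the rest of the paper, $V$ and $V'$ are irreducible, with highest weights $\la$ and $\la'$, and both pairs are effective. Then the groups are semisimple, the highest weights are nonzero on each simple factor, $X$ is the root lattice, and $\delta=\chi^{-d}=a_{0,d}$. We fix an isomorphism of ordered rings $\Phi:S\to S'$ and identify $I$ with $I'$ by Proposition~\ref{coxeter}. We call $\la_i:=\langle\la,\check\al_i\rangle$ the \emph{label} of the node $i$. In this section we show that $\Phi$ preserves the labels.

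\begin{Emp}
\label{cube}
(a) The functions $z_j:=e^{-\al_j}$ identify $\cC$ with $(0,1]^I$. The function $\wt\chi_\nu:=e^{-\nu}\chi_\nu$ is a polynomial in the $z_j$ with nonnegative coefficients and constant term $1$. For a highest weight $\nu$ of $V^{\otimes n}$, write $n\la-\nu=\sum_j b_j\al_j$ with $b_j\in\Z_{\geq0}$. Then
\begin{equation}
\label{monomial}
a_{\nu,n}=z^b\,\wt\chi_\nu/\wt\chi_\la^{\,n},
\end{equation}
and the factor $\wt\chi_\nu/\wt\chi_\la^{\,n}$ is continuous and positive on the closed cube $[0,1]^I$.

(b) For $J\subset I$, let $\pi_J$ be the operation of setting $z_j=0$ for all $j\notin J$. Put
\[
N_J:=\{a\in S^+:\pi_J(a)=0\}.
\]
By (\ref{monomial}), a sum of elements $a_{\nu,n}$ lies in $N_J$ if and only if none of its terms has $\supp b\subset J$.

(c) Let $G_J$ be the simply connected compact group with Dynkin diagram $J$, and let $V_J$ be its irreducible representation with labels $(\la_j)_{j\in J}$.
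\end{Emp}

\begin{lemma}
\label{faces}
(a) We have $\Phi(N_J)=N'_J$ for every $J\subset I$.

(b) The map $\pi_J$ is a ring homomorphism from $S$ onto $S(G_J,V_J)$. It maps $S^+$ onto the positive cone, and its kernel is $N_J-N_J$.

Consequently $\Phi$ induces an isomorphism of ordered rings
\[
\Phi_J:S(G_J,V_J)\to S(G'_J,V'_J).
\]
\end{lemma}

\begin{proof}
(a) On $F_J$ we have $z_j=1$ for $j\in J$, while the other coordinates can tend to $0$. By (\ref{monomial}), an element $a\in S^+$ lies in $N_J$ if and only if $\inf_{F_J}a=0$. Now use $\theta(F_J)=F'_J$.

(b) In the irreducible representation with highest weight $\nu$, the weight spaces with weights in $\nu-\sum_{j\in J}\Z_{\geq0}\al_j$ span the irreducible $G_J$-module with highest weight $\nu|_J$. In $V^{\otimes n}$, the weight spaces with weights in $n\la-\sum_{j\in J}\Z_{\geq0}\al_j$ span $V_J^{\otimes n}$. Hence the highest weights of $V_J^{\otimes n}$ are the restrictions of those highest weights $\nu$ of $V^{\otimes n}$ which have $\supp b\subset J$. Such a $\nu$ is determined by $n$ and $\nu|_J$, because the Cartan matrix of $J$ is invertible.

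So, for fixed $n$, the map $\pi_J$ sends the elements $a_{\nu,n}$ with $\supp b\subset J$ bijectively to the elements $a_{\nu|_J,n}$ of $S(G_J,V_J)$, and it kills the others. The elements $a_{\nu|_J,n}$ are linearly independent, and every element of $S$ is an integer combination of the $a_{\nu,n}$ for a single $n$. The assertion follows.
\end{proof}

\begin{Emp}
\label{edges}
Assume that $-1\in W$, so that also $-1\in W'$. Let $\varpi_i\in\fa$ be the fundamental coweights, defined by $\al_j(\varpi_i)=\delta_{ij}$. Consider the edge
\[
E_i:=F_{I\smallsetminus\{i\}}=\{t\varpi_i:t>0\},
\]
with the coordinates $z:=z_i=e^{-t}$ and $y:=z+z^{-1}$. The restriction of $\wt\chi_\la$ to $E_i$ is a polynomial
\[
Q_i(z)=\sum_{k\geq0}q_kz^k .
\]
Here $q_k$ is the dimension of the eigenspace $V(k)$ of $\varpi_i$ with eigenvalue $\la(\varpi_i)-k$. Since $-1\in W$, the multiset of zeros of $Q_i$ is stable under inversion. Put
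\[
Z_i:=\{\zeta+\zeta^{-1}:Q_i(\zeta)=0\}\subset\C .
\]
\end{Emp}

\begin{lemma}
\label{scale}
In the situation of \ref{edges}, there is a constant $c_i>0$ such that the map $\theta:E_i\to E'_i$ is given by $y'-2=c_i(y-2)$. Moreover, $Z'_i-2=c_i(Z_i-2)$.
\end{lemma}

\begin{proof}
We first show that the restrictions of the elements of $S$ to $E_i$ generate the field $\Q(y)$. By (\ref{field}), they generate the same field as the restrictions of the elements of $\Z[X]^W$. The latter are invariant under $z\mapsto z^{-1}$, and they separate $W$-orbits in the complex torus with character lattice $X$. As $X$ is the root lattice, $\varpi_i$ is an injective cocharacter of this torus. For generic $z\in\C^\times$, an equality $w\varpi_i(z)=\varpi_i(z_1)$ forces $w\varpi_i=\pm\varpi_i$, hence $z_1=z^{\pm1}$. So our field has index $2$ in $\Q(z)$, and it equals $\Q(y)$.

Since $\theta(E_i)=E'_i$, the map $\Phi$ induces an isomorphism $\Q(y)\to\Q(y')$. Hence $y'\circ\theta$ is a M\"obius function of $y$. It is a homeomorphism of $[2,\infty)$, so it fixes $2$ and $\infty$ and has the stated form.

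Finally, $Z_i$ is exactly the set of values of $y$ at which the restriction of some element of $S$ has a pole. Indeed, (\ref{monomial}) shows that there are no other poles, and $\delta$ has a pole at every point of $Z_i$. So the M\"obius map carries $Z_i$ onto $Z'_i$.
\end{proof}

\begin{prop}
\label{labels}
We have $\la_i=\la'_i$ for all $i\in I$.
\end{prop}

\begin{proof}
Applying Lemma~\ref{faces} with $J=\{i\}$, we reduce to representations of $\mathrm{SU}(2)$ with labels $k$ and $k'$ whose ordered rings are isomorphic. The ring is $\Z$ if and only if the label is $0$. So we may assume that $k,k'\geq1$, and then both pairs are effective.

Here $Q(z)=1+z+\cdots+z^k$, so the set $Z$ has $\lceil k/2\rceil$ elements. Lemma~\ref{scale} gives $|k-k'|\leq1$.

On the other hand, $\theta(0)=0$, so $s_0(S)=s_0(S')$. The ring $s_0(S)$ is contained in $\Z[1/d]$ and contains $s_0(\delta)=d^{-d}$, so it equals $\Z[1/d]$. Hence $d=k+1$ and $d'=k'+1$ have the same prime divisors. Consecutive integers are coprime, so $k=k'$.
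\end{proof}

\section{Recovering the arrows}

Propositions~\ref{coxeter} and \ref{labels} already prove Theorem~\ref{main} for simply laced groups. To finish, we must show that $\Phi$ respects the direction of each multiple bond. There are two basic cases.

In the first case we read off a Cartan integer from the dominance of the highest weights in tensor powers. Dominance is used in a similar way to recover coroots in \cite[Cor.~2.5]{KLV}.

\begin{lemma}
\label{zero}
Suppose that the Coxeter graph is a path $1,\ldots,k$ whose last bond is multiple, and that $\la_k=0$. Then $\langle\al_{k-1},\check\al_k\rangle=\langle\al'_{k-1},\check\al'_k\rangle$.
\end{lemma}

\begin{proof}
The type is $B_k$, $C_k$ or $G_2$, so $-1\in W$. For nonzero $a\in S^+$, let $o_i(a)$ be the order of vanishing of $a|_{E_i}$ at $y=\infty$, that is, at $z=0$. By Lemma~\ref{scale}, we have $o_i(\Phi(a))=o_i(a)$. By (\ref{monomial}), $o_i(a)$ is the minimum of $b_i$ over the terms $a_{\nu,n}$ of $a$.

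Put $\gamma:=-\langle\al_{k-1},\check\al_k\rangle$. Since $\la_k=0$, each term satisfies
\[
0\leq\langle\nu,\check\al_k\rangle=\gamma b_{k-1}-2b_k .
\]
Choosing a term with $b_{k-1}$ minimal, we get $2o_k(a)\leq\gamma\,o_{k-1}(a)$. For $a=\delta=a_{0,d}$ this is an equality, and $o_{k-1}(\delta)=d\la(\varpi_{k-1})>0$. Thus $\gamma$ is the least constant for which the inequality holds on $S^+\smallsetminus\{0\}$. The same description applies to $S'$.
\end{proof}

In the second case both ends of the bond have nonzero labels. Here we use the location of the zeros of the character.

\begin{lemma}
\label{radius}
Let $G$ be of type $B_2$ or $G_2$, and let $\ell\in\{2,3\}$ be the ratio of the squared root lengths. Assume that both labels are nonzero, and put $R_i:=\max_{y\in Z_i}|y-2|$.

(a) If $\al_i$ is short, then $R_i\geq\sqrt6$.

(b) If $\al_i$ is long, then $R_i<\ell\sqrt6$.
\end{lemma}

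\begin{proof}
Grade the complexification of $\fg$ by the eigenvalues of $\varpi_i$. Its negative part is generated by $\fg_{-1}$, so $V(k+1)=\fg_{-1}V(k)$. Hence $q_k>0$ for $0\leq k\leq N:=\deg Q_i$, and
\begin{equation}
\label{ratio}
q_{k+1}\leq(\dim\fg_{-1})\,q_k .
\end{equation}

(a) In both types $\dim\fg_{-1}=2$, so $q_2\leq2q_1$. Summing over the $N$ zeros $\zeta$ of $Q_i$ with multiplicity, Newton's identities give
\[
\sum\zeta^{\pm1}=-\frac{q_1}{q_0},\qquad
\sum\zeta^{\pm2}=\frac{q_1^2}{q_0^2}-\frac{2q_2}{q_0}.
\]
Therefore
\[
\sum(2-\zeta-\zeta^{-1})^2=6N+\frac{8q_1-4q_2}{q_0}+\frac{2q_1^2}{q_0^2}\geq6N .
\]
The left hand side is at most $NR_i^2$.

(b) In type $G_2$ we have $\dim\fg_{-1}=4$. The Enestr\"om--Kakeya theorem says that a polynomial with positive coefficients satisfying $q_{k+1}\leq cq_k$ has no zeros with $|z|<1/c$. So by (\ref{ratio}) and symmetry, all zeros have $\frac14\leq|\zeta|\leq4$. Hence $R_i\leq\frac{25}{4}<3\sqrt6$.

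In type $B_2$, take the simple roots $e_1-e_2$ and $e_2$, so that $\varpi_i=(1,0)$. Let $(l_1,l_2)$ be the sum of $\la$ and the half-sum of the positive roots. As both labels are nonzero, we have $l_2\geq1$ and $g:=l_1-l_2\geq2$. Differentiate the Weyl character formula in the second torus coordinate at $1$. It follows that every zero $\zeta$ of $Q_i$ satisfies
\[
l_2(\zeta^{l_1}-\zeta^{-l_1})=l_1(\zeta^{l_2}-\zeta^{-l_2}),
\]
for a choice of $\zeta^{1/2}$. If $|\zeta|\geq2$, this gives
\[
\frac43\leq\frac{2^g}{g+1}\leq\frac{l_2}{l_1}|\zeta|^g
\leq\frac{1+|\zeta|^{-2l_2}}{1-|\zeta|^{-2l_1}}\leq\frac{5/4}{63/64}=\frac{80}{63},
\]
which is false. So $\frac12<|\zeta|<2$, and $R_i<\frac92<2\sqrt6$.
\end{proof}

\begin{cor}
\label{nonzero}
Suppose that the Coxeter graph consists of one multiple bond, and that both labels are nonzero. Then the same node is long for $G$ and for $G'$.
\end{cor}

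\begin{proof}
We compare the constants $c_1$ and $c_2$ of Lemma~\ref{scale} at the origin. Both Weyl groups act absolutely irreducibly. So the invariant analytic functions $\delta'$ and $a:=\Phi^{-1}(\delta')$ have expansions
\[
\delta'(\xi')=\delta'(0)-\kappa'|\xi'|^2+O(|\xi'|^3),\qquad
a(\xi)=\delta'(0)-\kappa|\xi|^2+O(|\xi|^3).
\]
Here $\kappa'>0$, since $\delta'$ is a negative power of a nontrivial character. Write $\theta(t\varpi_i)=t'\varpi'_i$. As $y-2=2\cosh t-2$, Lemma~\ref{scale} gives $t'^2/t^2\to c_i$ when $t\to0$. Hence
\begin{equation}
\label{lengths}
\kappa'c_i|\varpi'_i|^2=\kappa|\varpi_i|^2\quad\text{for }i=1,2.
\end{equation}

Suppose that node $1$ is long for $G$ and short for $G'$. Then $|\varpi_2|^2=\ell|\varpi_1|^2$ and $|\varpi'_1|^2=\ell|\varpi'_2|^2$. So (\ref{lengths}) gives $c_2/c_1=\ell^2$. By Lemma~\ref{scale} we have $R'_i=c_iR_i$. Lemma~\ref{radius}, applied to both groups, now yields the contradiction
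\[
\ell^2=\frac{c_2}{c_1}=\frac{R_1R'_2}{R_2R'_1}<\frac{(\ell\sqrt6)^2}{6}=\ell^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (c)$\implies$(a)$\implies$(b) are clear. Assume (b). Lemma~\ref{mult} provides an isomorphism of ordered rings $\Phi$. By Propositions~\ref{coxeter} and \ref{labels}, it identifies the two Coxeter graphs together with their labels. Let $\{i,j\}$ be a multiple bond. We must show that it has the same direction in both Dynkin diagrams.

Suppose first that $\la_i$ and $\la_j$ are both nonzero, and put $J:=\{i,j\}$. Proposition~\ref{coxeter}, applied to $\Phi_J$, gives a permutation $\sigma$ of $J$. We check that $\sigma$ is the identity. The images under $\pi_J$ of $N_{\{i\}}$ and $N_{\{j\}}$ are the corresponding sets for the pair $(G_J,V_J)$, and we denote them in the same way. Lemma~\ref{faces}\,(a), applied to $\Phi$ and to $\Phi_J$, gives
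\[
N'_{\{i\}}=\Phi_J(N_{\{i\}})=N'_{\{\sigma(i)\}}.
\]
But $N'_{\{i\}}\neq N'_{\{j\}}$. Indeed, $2\la'-\al'_i$ is a highest weight of the tensor square because $\la'_i>0$, and $a_{2\la'-\al'_i,2}$ lies in the second set and not in the first. So $\sigma(i)=i$, and Corollary~\ref{nonzero} for $\Phi_J$ gives the assertion.

Suppose now that one of $\la_i,\la_j$ is zero. The connected component of the bond is a path, and it contains a node with nonzero label. Take such a node nearest to the bond. Let $J$ be the path which starts at this node and has $\{i,j\}$ as its last bond. The first label on $J$ is nonzero and all the others vanish, so $(G_J,V_J)$ and $(G'_J,V'_J)$ are effective. The permutation of $J$ attached to $\Phi_J$ preserves the graph and the labels, so it is the identity. Lemma~\ref{zero} for $\Phi_J$ gives the assertion.

Thus the Dynkin diagrams of $\fg$ and $\fg'$ are isomorphic by a map which takes the labels of $\la$ to those of $\la'$. This is condition (c).
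\end{proof}

\end{document}
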